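\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\define}[1]{{\bf\boldmath #1}}
\newcommand{\maps}{\colon}
\newcommand{\n}{\mathbf{n}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Op}{\mathrm{O}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Enf}{\mathrm{Enf}}
\newcommand{\ini}{\mathrm{ini}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\rel}[1]{\mathsf{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Network Operads and Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Algebras of network operads let us assemble networks while respecting constraints. Baez, Foley, Moeller and Pollard suggested that many constraints could be handled using graphic monoids, those obeying $aba=ab$. We show that a single graphic network model enforces \emph{every} constraint defined by forbidding connected subgraphs, in such a way that a legal edge can always be added. It is generated by operations on at most four vertices, and three are not enough. Conversely, a variety of monoids that does not contain all graphic monoids can only constrain edges one at a time. For algebras given by finitely many finite rules we prove a trichotomy. The variety generated by a nontrivial finite aperiodic monoid enforces exactly the constraints on single edges, exactly those in $\NP$, or exactly those in $\PSPACE$. Two monoids, with three and eight elements, determine which case holds. Graphic monoids give exactly $\NP$.
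\end{abstract}

\section{Introduction}

In this paper we ask which constraints can be built into an operad for designing networks. A radio has a limited range, a device has a limited number of ports, and a circuit may have to be planar. We would like operations that can assemble every network obeying such a constraint, and that cannot assemble any other.

Baez, Foley, Moeller and Pollard \cite{BFMP} introduced network models as a setting for this kind of design; see \cite{FBSD} for applications. A network model $F$ has a monoid $F(n)$ of operations on $n$ vertices for each $n$. It gives an operad $\Op_F$, and constraints are expressed by algebras of this operad. Commutative monoids can express limits on range, but not limits on the number of ports. For the latter, these authors proposed Lawvere's \define{graphic monoids} \cite{Lawvere}, which obey $aba=ab$, and Moeller \cite{Moeller} carried out the construction. They ended by suggesting that graphic monoids should suffice for a wide range of constraints. We determine how far this is true for constraints on the structure of a network.

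A small example shows what is at stake. Suppose we forbid cycles, and have built the edges $12$ and $34$. Either $23$ or $41$ may be added, but not both. It is tempting to let whichever is attempted first succeed. But in a network model, operations on disjoint sets of vertices commute, so neither attempt comes first. Thus the method that works for ports cannot work for cycles.

We consider all constraints defined by forbidding connected subgraphs, possibly with colored vertices. Roughly, an algebra \define{enforces} a constraint if its operations never remove edges, and the graphs it can assemble from single vertices are exactly the valid ones. It has \define{no dead ends} if every legal edge can still be added, whatever has been done before. We prove the following:
\begin{itemize}
\item Graphic monoids are necessary. A variety of monoids that does not contain them all can enforce only `edge rules', in which each edge is permitted or forbidden by the colors of its ends (Thm.\ \ref{thm:necessary}).
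\item Graphic monoids are sufficient. One graphic network model, generated by operations on at most four vertices, enforces every constraint without dead ends (Thm.\ \ref{thm:universal}).
\item The number four is optimal. Operations on three vertices cannot do this for acyclicity (Thm.\ \ref{thm:three}). Operations on two vertices can do it exactly when the minimal forbidden graphs are stars and triangles (Thm.\ \ref{thm:two}).
\end{itemize}

The algebras in Thm.\ \ref{thm:universal} store unbounded amounts of data at a vertex. For design one also wants algebras with a finite description. We call an algebra \define{finite-state} if it stores a bounded amount of data on each tuple of vertices of some bounded length, and each generating operation reads and changes only the data on its own vertices. Now the identities obeyed by the monoids control what can be computed. Let $\Delta$ be the three-element monoid that generates the variety of graphic monoids, and let $\Lambda$ be the eight-element monoid described in Section \ref{sec:Lambda}. Our main result, Thm.\ \ref{thm:main}, says that for the variety $\V$ generated by a nontrivial finite aperiodic monoid there are just three possibilities:
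\[
\begin{array}{l|l}
\textrm{variety} & \textrm{constraints enforced by finite-state algebras}\\ \hline
\Delta\notin\V & \textrm{exactly the edge rules}\\
\Delta\in\V,\ \Lambda\notin\V & \textrm{exactly those in } \NP\\
\Lambda\in\V & \textrm{exactly those in } \PSPACE.
\end{array}
\]
As in Fagin's theorem \cite{Fagin}, $\NP$ appears although the definitions mention no bound on time. It follows that for finite-state algebras, graphic monoids are as expressive as arbitrary monoids if and only if $\NP=\PSPACE$.

We use several ideas from earlier work. Our free network models are a variant of Moeller's \cite{Moeller}. Symmetry arguments like the one in Thm.\ \ref{thm:three} go back to Angluin \cite{Angluin}, and Klavins, Ghrist and Lipsky \cite{KGL} found related limits on pairwise rules for self-assembly. Michail and Spirakis \cite{MS} construct networks by arranging finite-state agents in a line and running a Turing machine on it. Their edges can be removed, their networks need only be correct eventually, and no monoid identities are imposed. Beaudry, McKenzie and Th\'erien \cite{BMT} used the Brandt monoid to encode computations, and it governs $\PSPACE$-hardness in several decision problems for finite monoids \cite{FK,Steindl}. Our boundary is different, as Ex.\ \ref{ex:Brandt} shows. Finally, Lemma \ref{lem:short} is a form of the known `polynomial length property' \cite{GT}; we include a proof.

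In Section \ref{sec:models} we recall network models, and in Section \ref{sec:constraints} we define enforcement. Section \ref{sec:graphic} treats graphic network models. In Sections \ref{sec:finite} and \ref{sec:Lambda} we build finite-state algebras, and in Section \ref{sec:trichotomy} we prove the matching upper bound.

\section{Network models and their algebras}
\label{sec:models}

Let $\n=\{1,\dots,n\}$, and let $\mathsf{S}$ be the groupoid of these sets and bijections. By a \define{network model} we mean a lax symmetric monoidal functor $F\maps\mathsf{S}\to\mathsf{Mon}$. Thus we have monoids $F(n)$ with actions of $S_n$, and homomorphisms $\sqcup\maps F(m)\times F(n)\to F(m+n)$. We write products in chronological order: $gh$ means `first $g$, then $h$', and is the overlay $h\cup g$ of \cite{BFMP}. All identities refer to this product.

By the description of $\Op_F$ in \cite[Sec.\ 7]{BFMP}, an algebra of $\Op_F$ is a lax symmetric monoidal functor $(A,\sqcup)\maps\mathsf{S}\to\mathsf{Set}$ with right actions of $F(n)$ on $A(n)$ such that
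\[
\sigma(a\cdot g)=\sigma a\cdot\sigma g,\qquad
(a\sqcup b)\cdot(g\sqcup h)=(a\cdot g)\sqcup(b\cdot h).
\]
The operation $(\sigma,g)$ sends $(a_1,\dots,a_k)$ to $\sigma(a_1\sqcup\cdots\sqcup a_k)\cdot g$. We call elements of $A(n)$ \define{states}.

Given $f\in F(j)$ and an injection $\iota\maps\mathbf{j}\to\n$, let $f_\iota=\sigma(f\sqcup 1)$, where $\sigma\in S_n$ extends $\iota$. We call this an \define{instance} of $f$, and call the image of $\iota$ its \define{support}. Since $\sqcup$ is a homomorphism, instances with disjoint supports commute. A set of elements \define{generates} $F$ if their instances generate each $F(n)$. Once generators are chosen, `instance' means an instance of a generator. With finitely many generators, the number of instances is polynomial in $n$.

A \define{variety} is a class of monoids defined by identities, and $\Var(M)$ is the smallest variety containing $M$. We call $F$ a \define{$\V$-model} if every $F(n)$ lies in the variety $\V$. Let $\ini(w)$ be the result of deleting from a word $w$ all but the first occurrence of each letter. Every graphic monoid obeys $w=\ini(w)$. Conversely, let
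\[
\Delta=\{1,s,t\},\qquad xy=x \textrm{ whenever } x\ne1.
\]
An identity $w=w'$ holds in $\Delta$ only if the two sides have the same letters and any two letters first occur in the same order. So, it holds if and only if $\ini(w)=\ini(w')$, and $\Var(\Delta)$ is the variety of graphic monoids.

Let $R$ be a finite set of symbols, each with a positive arity. Define $\Gamma_{R,\V}(n)$ to be the monoid presented in $\V$ by generators $r_\iota$, one for each $r\in R$ of arity $j$ and each injection $\iota\maps\mathbf{j}\to\n$, with relations saying that generators with disjoint supports commute. Set $\sigma r_\iota=r_{\sigma\iota}$. Let $g\sqcup h$ be the product of the images of $g$ and $h$ under the two inclusions. These images commute, and the remaining laws of a network model can be checked on generators. So $\Gamma_{R,\V}$ is a $\V$-model.

\begin{lem}
\label{lem:build}
Let $A\maps\mathsf{S}\to\mathsf{Set}$ be lax symmetric monoidal. Suppose we have maps $a\mapsto a\cdot r_\iota$ on the sets $A(n)$ such that:
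\begin{enumerate}
\item $\sigma(a\cdot r_\iota)=\sigma a\cdot r_{\sigma\iota}$;
\item $(a\sqcup b)\cdot r_\iota=(a\cdot r_\iota)\sqcup b$ when $\iota$ lands in the first summand;
\item maps with disjoint supports commute;
\item for each $n$, the monoid generated by these maps lies in $\V$.
\end{enumerate}
Then they make $A$ into an algebra of the operad of $\Gamma_{R,\V}$.
\end{lem}

\begin{proof}
Items 3 and 4 give the actions. Items 1 and 2, together with the symmetry of $\sqcup$, give the two displayed laws on generators, and hence in general.
\end{proof}

We often give an instance for every $k$-tuple of vertices, with repetitions allowed. This is shorthand for finitely many symbols of arity at most $k$, one for each pattern of repetitions.

Any maps obeying items 1--3 can be made \define{one-shot}. To do this, equip each state with a set of instances marked as \define{used}. A used instance does nothing, while an unused one acts as before and becomes used. Items 1--3 still hold. Now every word $w$ acts as $\ini(w)$ does, so item 4 holds for the variety of graphic monoids.

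\section{Constraints}
\label{sec:constraints}

Fix a set $X$ of colors. A \define{graph} is a simple graph on some set $\n$ with a coloring $x\in X^n$. We write $G\subseteq H$ if $G$ and $H$ have the same colored vertices and every edge of $G$ is an edge of $H$. We write $G+e$ for $G$ with the edge $e$ added.

\begin{defn}
A \define{constraint} is a class of graphs, called \define{valid}, that contains all edgeless graphs and is closed under isomorphisms, subgraphs and disjoint unions.
\end{defn}

Equivalently, a constraint forbids some family of connected graphs, each with at least one edge. Degree bounds, acyclicity, planarity and $3$-colorability are all constraints.

\begin{defn}
Let $A$ be an algebra of $\Op_F$. Suppose each state $a\in A(n)$ has a graph $\pi(a)$ on $\n$, where $\pi$ preserves permutations and disjoint unions and
\[
\pi(a)\subseteq\pi(a\cdot g)\qquad\textrm{for all } g\in F(n).
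\]
Suppose also that for each color we have a \define{blank} state in $A(1)$, whose graph is a vertex of that color. For $x\in X^n$ let $o_x$ be the corresponding disjoint union of blank states. States of the form $o_x\cdot g$ are called \define{assembled}. Then:
\begin{itemize}
\item $A$ \define{enforces} a constraint if the graphs of assembled states are exactly the valid graphs;
\item it has \define{no dead ends} if moreover, whenever $a$ is assembled and $\pi(a)+e$ is valid, some $a\cdot g$ has graph $\pi(a)+e$.
\end{itemize}
\end{defn}

The assembled states are exactly those obtained from blank states by operations of $\Op_F$. So, without dead ends, any assembled parts can be joined to form any valid network containing their disjoint union.

\begin{ex}[\textbf{Edge rules}]
\label{ex:edge}
An \define{edge rule} is a constraint given by a symmetric relation on $X$: a graph is valid if the colors at the ends of each edge are related. Limits on range are of this form, with $X=\mathbb{R}^2$. As shown in \cite[Sec.\ 8]{BFMP}, the valid graphs form an algebra for the network model of simple graphs, in which forbidden edges are discarded. This algebra enforces the rule. The monoids of this model are powers of the two-element Boolean monoid.
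\end{ex}

\begin{thm}
\label{thm:necessary}
If $\Delta\notin\V$, every constraint enforced by an algebra over a $\V$-model is an edge rule.
\end{thm}

\begin{proof}
The variety $\V$ obeys an identity $w=w'$ with $\ini(w)\ne\ini(w')$. If the two sides have the same letters, two of them first occur in opposite orders. Setting the other letters to $1$, we get an identity
\[
g\,p(g,h)=h\,q(g,h)
\]
for some words $p,q$. If instead a letter occurs on only one side, we get $g^k=1$ for some $k>0$. Then $g^k=h^k$ is an identity of the same form.

Let $G$ and $H$ be valid graphs with the same coloring $x$, say $G=\pi(o_x\cdot g)$ and $H=\pi(o_x\cdot h)$. The state $o_x\cdot g\,p(g,h)=o_x\cdot h\,q(g,h)$ has a graph containing both. Thus $G\cup H$ is valid. It follows that a graph is valid exactly when each of its edges, taken alone, is valid.
\end{proof}

\section{Graphic network models}
\label{sec:graphic}

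Say an enforcing algebra has \define{arity at most $k$} if its network model is generated by finitely many elements of the monoids $F(j)$ with $j\le k$, and each instance adds edges only within its support.

\begin{thm}
\label{thm:universal}
There is a graphic network model $\Gamma$ such that every constraint is enforced without dead ends by an algebra of $\Op_\Gamma$ of arity at most $4$.
\end{thm}

\begin{proof}
Let $\Gamma$ be the model $\Gamma_{R,\Var(\Delta)}$ with one instance for each $4$-tuple of vertices. A state consists of a graph, a set of vertices called \define{roots}, and for each root $r$ a set of vertices $T(r)$ and a set of edges $E(r)$. In a blank state the vertex $r$ is a root, with $T(r)=\{r\}$ and $E(r)=\emptyset$.

The instance $(r,r',u,v)$ does nothing unless $r$ is a root. If $r$ is a root, it performs two steps:
\begin{enumerate}
\item If $r'\ne r$ is also a root, then $r$ \define{absorbs} $r'$. That is, $T(r')$ is added to $T(r)$, $E(r')$ is added to $E(r)$, and $r'$ ceases to be a root.
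\item If $u\ne v$ now lie in $T(r)$ and the graph with edges $E(r)+uv$ is valid, then $uv$ is added to $E(r)$ and to the graph of the state.
\end{enumerate}
Apart from reading the colors, which never change, this involves only the data at $r$ and $r'$ and the edge $uv$. Validity is unaffected by isolated vertices. Thus items 1--3 of Lemma \ref{lem:build} hold. We make the instances one-shot and obtain an algebra of $\Op_\Gamma$.

In an assembled state, induction shows that the sets $T(r)$ partition the vertices, that $E(r)$ is a valid graph on $T(r)$, and that the graph of the state is the disjoint union of these. So this graph is valid.

Now let $a$ be assembled by some sequence of instances, and let $uv$ be a new edge with $\pi(a)+uv$ valid. We find an unused instance that adds $uv$. If $u\in T(r)$ and $v\in T(r')$ for distinct roots $r,r'$, take $(r,r',u,v)$. It is unused, since otherwise $r$ would have absorbed $r'$.

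If $u,v\in T(r)$, consider the first moment when $T(r)$ contained both. At that moment $r$ absorbed some $r'$. Suppose $(r,r',u,v)$ has been used. After its first step $r'$ was not a root. A vertex is absorbed only once, so by then $r$ had absorbed $r'$, and $u,v$ lay in $T(r)$. The graph $E(r)+uv$ was then a subgraph of $\pi(a)+uv$, hence valid, so the second step added $uv$. This is a contradiction. So the instance is unused, and applying it now adds $uv$.

Thus there are no dead ends. In particular, every valid graph can be assembled.
\end{proof}

To see that four vertices are needed, we study what happens when operations are wasted. Suppose an algebra over a finitely generated graphic model enforces a constraint without dead ends. Let $a$ be an assembled state with graph $G$. Call a word $w$ \define{exhaustive} if $\pi(a\cdot w)=G$ and every instance not occurring in $w$ changes the graph of $a\cdot w$. Any word with $\pi(a\cdot w)=G$ extends to an exhaustive one: append new letters that preserve the graph for as long as possible.

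\begin{lem}
\label{lem:exhaust}
Let $w$ be exhaustive. For each new edge $e$ with $G+e$ valid, there is an instance $s_e$, not occurring in $w$, with $\pi(a\cdot ws_e)=G+e$. If $e$ and $f$ are two such edges and $G+e+f$ is invalid, the supports of $s_e$ and $s_f$ meet.
\end{lem}

\begin{proof}
Let $b=a\cdot w$. Since the model is graphic, every letter of $w$ fixes $b$. Some word takes $b$ to a state with graph $G+e$. Its first letter not occurring in $w$ changes the graph of $b$, and can only add $e$. Call this letter $s_e$. If $s_e$ and $s_f$ had disjoint supports, the graph of $b\cdot s_es_f=b\cdot s_fs_e$ would contain $G+e+f$.
\end{proof}

\begin{thm}
\label{thm:three}
No algebra of arity at most $3$ over a graphic network model enforces acyclicity without dead ends.
\end{thm}

\begin{proof}
Suppose one does. Take an assembled state $a_0$ whose graph is a tree on $\{1,2,3,4\}$, and let $a=a_0\sqcup a_0$. This is fixed by the involution $\tau\in S_8$ that exchanges the two copies. Its graph $G$ has six edges.

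Let $b$ be any assembled state with graph $G$ and $\tau b=b$. Let $s$ be an instance whose support contains no pair $\{v,\tau v\}$. Then $s$ and $\tau s$ have disjoint supports, so they commute, and $b\cdot s\,(\tau s)$ is fixed by $\tau$. If its graph had a new edge $e$, this would lie in one of the two supports, so $\tau e$ would be a second new edge. But a forest on eight vertices has at most seven edges. So the graph is still $G$.

Repeating this, we get a word that preserves the graph of $a$ and contains every such instance $s$. Extend it to an exhaustive word, and apply Lemma \ref{lem:exhaust} to $e=\{1,\tau2\}$ and $f=\{3,\tau4\}$. The support of $s_e$ contains $e$ and a pair $\{v,\tau v\}$, and has at most three elements. So it lies in $\{1,2,\tau1,\tau2\}$. Likewise the support of $s_f$ lies in $\{3,4,\tau3,\tau4\}$. These are disjoint, yet $G+e+f$ has a cycle.
\end{proof}

For operations on two vertices we can give a complete answer. It also says when \emph{any} network model permits the simplest design, in which a legal attempt to connect two vertices always succeeds.

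\begin{thm}
\label{thm:two}
For a constraint, the following are equivalent:
\begin{enumerate}
\item It is enforced without dead ends by an algebra of arity at most $2$ over a graphic network model.
\item It is enforced by an algebra over some network model $F$ having an element $c\in F(2)$ such that $\pi(a\cdot c_{(u,v)})=\pi(a)+uv$ whenever $a$ is assembled and $uv$ is a new edge with $\pi(a)+uv$ valid.
\item Every minimal invalid graph is a star or a triangle.
\end{enumerate}
\end{thm}

\begin{proof}
A connected graph in which any two edges meet is a star or a triangle. So if item 3 fails, some minimal invalid graph $H$ has disjoint edges $e$ and $f$. Take an assembled state $a$ with graph $H-e-f$. Given item 1, Lemma \ref{lem:exhaust} gives instances with supports $e$ and $f$ that must meet, which is absurd. Given item 2, the instances of $c$ on $e$ and $f$ commute, so applying both to $a$ gives a graph containing $H$. This is also absurd.

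Now assume item 3. Take the valid graphs as states. Let $c_{(u,v)}$ add $uv$ if the result is valid, and otherwise do nothing. If $e,f$ are disjoint and $G+e$ and $G+f$ are valid, so is $G+e+f$, since a minimal invalid subgraph would have to contain both edges. Also, an illegal edge stays illegal as the graph grows. Thus disjoint instances commute, and a repeated instance does nothing. Lemma \ref{lem:build} gives an algebra as in items 1 and 2.
\end{proof}

With one color, these constraints consist of a bound on the degree, a ban on triangles, both, or neither. So the example of limited ports in \cite{BFMP,Moeller} is nearly the only one of its kind.

\begin{ex}[\textbf{Forests}]
The graphic identity matters in Thm.\ \ref{thm:three}. Take as states the forests with one marked vertex in each tree. One operation joins two marked vertices and unmarks the second. Another moves a mark along an edge. These operations have arity $2$ and enforce acyclicity without dead ends.
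\end{ex}

\section{Finite-state algebras}
\label{sec:finite}

From now on the set of colors is finite. Fix a finite list of relation symbols of positive arities. A \define{structure} on $\n$ is a graph together with interpretations of these symbols, which we call \define{hidden relations}. A \define{rule} is a function from structures on $\mathbf{j}$ to structures on $\mathbf{j}$, for some $j$, that preserves colors and removes no edges. An instance of a rule applies it to the substructure induced on the support, and changes nothing else. Instances of rules always obey items 1--3 of Lemma \ref{lem:build}.

\begin{defn}
An enforcing algebra is \define{finite-state} if:
\begin{itemize}
\item its states are structures, with the usual permutations and disjoint unions;
\item $\pi$ forgets the hidden relations, and these are empty in blank states;
\item its network model has finitely many generators, each acting by a rule.
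\end{itemize}
Let $\Enf(\V)$ be the class of constraints, with any finite set of colors, that are enforced by finite-state algebras over $\V$-models.
\end{defn}

We say a constraint is in $\NP$ or $\PSPACE$ if the problem of recognizing its valid graphs is.

\begin{prop}
\label{prop:upper}
Every constraint in $\Enf(\V)$ is in $\PSPACE$.
\end{prop}

\begin{proof}
A state on $n$ vertices has polynomial size. To test a graph with coloring $x$, start at $o_x$, apply nondeterministically chosen instances, and accept if this graph appears. Now use Savitch's theorem \cite{Savitch} that nondeterministic polynomial space equals $\PSPACE$.
\end{proof}

The finite-state algebras we construct have dead ends, but a designer can always avoid them. Call an enforcing algebra \define{compositional} if it has a class of assembled states, called \define{ready}, with two properties. First, this class contains the blank states and is closed under permutations and disjoint unions. Second, if $a$ is ready and $\pi(a)+e$ is valid, some $a\cdot g$ is ready and has graph $\pi(a)+e$. Then parts can be built separately, with no knowledge of how they will be used, and later joined in any valid way.

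\begin{prop}
\label{prop:NP}
Every constraint in $\NP$ is enforced by a compositional finite-state algebra over a graphic network model.
\end{prop}

\begin{proof}
We arrange the vertices into paths, called \define{teams}, and run a program on each team. The hidden relations are a unary relation $\rel{Enrolled}$, binary relations $\rel{Next}$ and $\rel{Idle}$, a $k$-ary relation $\rel{Run}_q$ for each control state $q$ of the program, and some work relations. There are three organizing rules, each of which does nothing unless its hypothesis holds:
\begin{itemize}
\item If $v$ is not enrolled, enroll it and set $\rel{Idle}(v,v)$.
\item If $\rel{Idle}(h,t)$ and $\rel{Idle}(h',t')$ hold with $h\ne h'$, replace these two facts by $\rel{Next}(t,h')$ and $\rel{Idle}(h,t')$.
\item If $\rel{Idle}(h,t)$ holds, replace it by $\rel{Run}_{q_0}(h,t,h,\dots,h)$, where $q_0$ is the initial control state.
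\end{itemize}

A program is a nondeterministic finite control with $k$ pointers, of which the first two never move. The fact $\rel{Run}_q(p_1,\dots,p_k)$ records its control state and pointers. An instruction tests equalities, colors, edges and hidden relations among the pointers. If the tests succeed, it changes the control state. It may also set or clear a work relation on a tuple of pointers, add an edge between two pointers, copy a pointer, move a pointer one step in either direction along $\rel{Next}$, or halt by restoring $\rel{Idle}(p_1,p_2)$. Each instruction is a rule on $(k+1)$-tuples, the last entry giving the new position of a moving pointer.

By induction, in any assembled state the enrolled vertices are partitioned into $\rel{Next}$-paths. Each path carries exactly one $\rel{Idle}$ or $\rel{Run}$ fact, whose entries lie on the path and begin with its two ends. Every edge lies within a team. In particular, while a program runs, nothing else alters the graph or work relations on its team.

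On a team of size $m\ge2$, a tuple of $c$ pointers is a counter with $m^c$ values, and $c$-ary work relations form a tape with $m^c$ cells. So a program can clear this tape, copy the graph of its team onto it, and simulate a nondeterministic polynomial-time Turing machine, all in polynomially many steps.

Our program chooses distinct nonadjacent vertices $u,v$ in its team. It then \define{tests} whether the graph of the team stays valid when $uv$ is added, by simulating a machine for the constraint. If the machine accepts, the program adds $uv$ and halts. Otherwise it never halts. The graph of each team is thus always valid, and hence so is the whole graph.

To make the model graphic, give every rule $2+c'$ extra arguments that it ignores, and then make it one-shot. The marks on used instances are new hidden relations. Call the first two extra arguments the \define{label} of an instance. Each step of the new system either does nothing or performs a step of the old one, so all assembled graphs remain valid.

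Suppose all teams in $a$ are idle, $uv$ is a new edge with $\pi(a)+uv$ valid, and no instance labelled $(u,v)$ is used. We can enroll $u$ and $v$ if necessary, merge their teams if they differ, and run the program so that it adds $uv$ and halts. For suitable $c'$ this takes at most $n^{c'}$ steps. So, by varying the last $c'$ arguments, we can do it with distinct instances labelled $(u,v)$. Call this a \define{round}.

Let the ready states be those obtained from blank states by permutations, disjoint unions and rounds. In such a state all teams are idle, and the label of each used instance is an edge. So a round is available for every legal new edge. This proves compositionality, and shows that every valid graph can be assembled.
\end{proof}

\section{An eight-element monoid}
\label{sec:Lambda}

To go beyond $\NP$ we need instances that can be reused. Let a \define{register} take values in $\{0,1,\mathrm{yes},\mathrm{no}\}$. Define three maps that fix yes and no, and otherwise act as follows:
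\[
\begin{array}{c|ccc}
 & \alpha & \beta & \gamma\\ \hline
0 & 1 & \mathrm{no} & \mathrm{yes}\\
1 & \mathrm{no} & 0 & \mathrm{no}
\end{array}
\]
They generate the monoid
\[
\Lambda=\{1,\ \alpha,\ \beta,\ \alpha\beta,\ \beta\alpha,\ \alpha^2,\ \gamma,\ \beta\gamma\}.
\]
The table is the minimal automaton for the language
\[
L_\Lambda=(\alpha\beta)^*\gamma\{\alpha,\beta,\gamma\}^*
\]
of words taking $0$ to yes, so $\Lambda$ is the syntactic monoid of this language. The first six elements form the \define{Brandt monoid} $B_2^1$, which is the syntactic monoid of $(\alpha\beta)^*$. The submonoid $\{1,\gamma,\beta\gamma\}$ is a copy of $\Delta$.

\begin{prop}
\label{prop:PSPACE}
Every constraint in $\PSPACE$ is enforced by a compositional finite-state algebra over a $\Var(\Lambda)$-model.
\end{prop}

\begin{proof}
We keep the one-shot system of Prop.\ \ref{prop:NP}, but change the test. A long computation will take place in registers, and the program will only check afterwards that it was done correctly.

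\emph{The new rules.} For a suitable constant $c$, put a register at each \define{address} $(u,v,z)$, where $u,v\in\n$ and $z\in\n^c$. Encode its value by two hidden relations, with $0$ meaning that both are false. Each address also has two flags, $\rel{Spoiled}$ and $\rel{Passed}$. There are two kinds of new instances, both said to have label $(u,v)$:
\begin{itemize}
\item A \define{gate} has arguments $(u,v,z_1,\dots,z_4)$ and a type in $\{\alpha,\beta\}^4$. For $i=1,\dots,4$ in turn, it applies the $i$th letter of its type to the register at $(u,v,z_i)$.
\item A \define{probe} has arguments $(u,v,z)$ and type $\gamma$ or $\beta\gamma$, which it applies to the register at that address.
\end{itemize}
These act on registers unconditionally, every time they are applied. Each gate or probe also has a used mark and a flag $\rel{Permit}$. When an unused one is applied, it becomes used, and if it has no permit it sets $\rel{Spoiled}$ at all its addresses. If it is a probe and its register now holds yes, it also sets $\rel{Passed}$ there. The program can set permits and read flags and marks, but it never reads registers. No flag is ever cleared.

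\emph{The identities.} Suppose two words of instances agree under every homomorphism to $\Lambda$, and apply them to the same structure. They leave the same final value in each register. Since $\Delta\subseteq\Lambda$, they also have the same sequence of first occurrences. Everything other than the registers changes only at first occurrences. Such a change consults a register only just after $\gamma$ has been applied to it, when it already holds its final value. So the two words make the same changes and give the same result. Thus item 4 of Lemma \ref{lem:build} holds for $\Var(\Lambda)$.

\emph{The test.} Take a deterministic one-tape machine that decides the constraint in polynomial space and does not start in its accepting state. Its input is the graph of the team with $uv$ added. Encode its configurations by bits $[i,\sigma]$, meaning that cell $i$ holds $\sigma$, and $[i,q]$, meaning that the head is at cell $i$ in state $q$. Give these bits distinct addresses $(u,v,z)$ with $z$ a tuple in the team. Let a register value of $0$ mean that the bit is as in the initial configuration, and $1$ that it is the opposite.

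A transition from $(q,\sigma)$ to $(q',\sigma')$, moving the head from cell $i$ to cell $i'$, does four things in order. It clears $[i,q]$, clears $[i,\sigma]$, sets $[i,\sigma']$ and sets $[i',q']$. Represent each change by $\alpha$ if it is away from the initial value and by $\beta$ otherwise. This gives a gate, which we call a \define{transition gate}. Starting from zero, a sequence of transition gates keeps all registers in $\{0,1\}$ if and only if it is an initial part of the machine's run.

The test has four stages, and takes polynomially many instructions:
\begin{enumerate}
\item Give permits to all the transition gates.
\item Check that some transition gate entering the accepting state is used.
\item Give permits to both probes at the address of each bit.
\item Check that each of these addresses is passed and not spoiled.
\end{enumerate}
The program proceeds only when a check succeeds.

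\emph{Soundness.} Suppose the test succeeds, with arbitrary other instances interleaved. This is the only test ever run for the pair $uv$, since a test either ends by adding that edge or occupies its team forever. So all permits labelled $(u,v)$ come from this test.

Let $t_0$ be the moment when stage 2 succeeds. The addresses of the bits are found unspoiled after $t_0$. So every gate or probe that touched them before $t_0$ had a permit when first used, and must be a transition gate. Each of their registers eventually holds yes, so none held no at or before $t_0$. Hence the transition gates applied before $t_0$ form an initial part of the run. One of them enters the accepting state, so the input graph is valid.

\emph{Rounds.} Suppose the input graph is valid and nothing labelled $(u,v)$ has been touched. Perform stage 1, apply the transition gates in the order of the accepting run, and perform stages 2 and 3. Then apply the probe $\gamma$ to each bit's register if it holds $0$, and $\beta\gamma$ if it holds $1$. Stage 4 now succeeds. This round uses only instances, addresses and permits labelled $(u,v)$, so compositionality follows as before.
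\end{proof}

\section{The trichotomy}
\label{sec:trichotomy}

It remains to show that $\Lambda$ is needed to go beyond $\NP$. We use some standard facts about a finite monoid $N$ \cite{Pin}. It has a smallest ideal $K(N)$, which is the disjoint union of its minimal right ideals. If $I$ is a minimal right ideal, so is $xI$ for each $x\in N$. We call $N$ \define{aperiodic} if it contains no nontrivial group, a property inherited by submonoids, quotients and finite products. In this case $K(N)$ is a rectangular band, so that
\begin{align}
xyz&=xz &&\textrm{for } x,z\in K(N),\ y\in N, \label{eq:band}\\
xy&=y &&\textrm{for } x,y \textrm{ in the same minimal right ideal.} \label{eq:right}
\end{align}
We also use the following \cite[Prop.\ 2]{FK}. If $B_2^1$ is not a quotient of a submonoid of $N\times N$, then for each idempotent $e\in N$,
\begin{equation}
\label{eq:DS}
\{x\in N : e\in NxN\} \textrm{ is a submonoid of } N.
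\end{equation}

\begin{lem}
\label{lem:short}
Let $T$ be a finite aperiodic monoid with $B_2^1\notin\Var(T)$. There is a polynomial $\ell$ such that every word over an alphabet $\Sigma$ of size $d$ agrees, under all homomorphisms $\Sigma^*\to T$, with a single word of length at most $\ell(d)$.
\end{lem}

\begin{proof}
By induction on $t$ we find a nondecreasing polynomial $\ell_t$ that works for all homomorphisms whose image has at most $t$ elements. Take $\ell_1=0$.

Let $k=t^2$. Mark each position in the word at which the prefix acquires a new subsequence of length at most $k$. Do the same for suffixes, reading from the right. There are at most $2kd^k$ marks. Call the maximal unmarked factors \define{gaps}, and replace each gap by a word in its own letters using the case $t-1$. The result has length at most
\[
\ell_t(d)=(2kd^k+1)(\ell_{t-1}(d)+1).
\]

Let $\phi$ have image $N$ with $|N|\le t$. Call a gap \define{full} if the images of its letters generate $N$. Replacing a gap that is not full preserves its value under $\phi$.

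Suppose $u$ is a full gap, preceded by the prefix $p$. We claim that $\phi(p)\in K(N)$. The words $p$ and $pu$ have the same subsequences of length at most $k$. So, by induction on length, every word of length at most $k$ in the letters of $u$ is a subsequence of $p$. Choose at most $t$ letters of $u$ whose images generate $N$. Then $p=p_1\cdots p_t$, where each $p_i$ contains all the chosen letters. Two of the $t+1$ elements $\phi(p_1\cdots p_i)$, $0\le i\le t$, are equal. This gives $x=xy$, where $x$ is the value of a prefix of $p$ and $y$ is the value of a word containing all the chosen letters. Let $e$ be an idempotent power of $y$. The submonoid in \eqref{eq:DS} contains generators of $N$, so it is all of $N$, and thus $e\in K(N)$. Since $x=xe$, the claim follows.

By symmetry, the suffix after a full gap also has its value in $K(N)$. Our replacements preserve the values of the prefix before the first full gap and the suffix after the last. By Eq.\ \eqref{eq:band} they preserve the value of the whole word.
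\end{proof}

We cannot apply this lemma directly to the monoid $M$ generating our variety, since $\Var(M)$ may contain $B_2^1$. But edges are never removed, and this lets us pass to the action of $M$ on minimal right ideals.

\begin{prop}
\label{prop:NPupper}
If $M$ is a finite aperiodic monoid with $\Delta\in\Var(M)$ and $\Lambda\notin\Var(M)$, every constraint in $\Enf(\Var(M))$ is in $\NP$.
\end{prop}

\begin{proof}
For each submonoid $N\subseteq M$, let $\overline N$ be its quotient by the congruence that identifies $x$ and $y$ when $xI=yI$ for all minimal right ideals $I$ of $N$. Let $T$ be the product of the monoids $\overline N$. It is finite and aperiodic.

First we show that $B_2^1\notin\Var(T)$. Suppose otherwise. Let $w=w'$ be an identity of $M$ in the letters $\alpha,\beta,\gamma$, with $w\in L_\Lambda$. Write $w=p\gamma r$ with $p\in(\alpha\beta)^*$. Since $\Delta\in\Var(M)$, the letter $\gamma$ occurs in $w'$, so $w'=q\gamma r'$ with $q\in\{\alpha,\beta\}^*$. Given $N$, substitute any $x,y\in N$ for $\alpha,\beta$, and an element of a minimal right ideal $I$ for $\gamma$. The common value of $w$ and $w'$ lies in both $p(x,y)I$ and $q(x,y)I$, so these minimal right ideals are equal. Thus $p=q$ is an identity of $T$, and hence of $B_2^1$. It follows that $q\in(\alpha\beta)^*$, so $w'\in L_\Lambda$. We have shown that $L_\Lambda$ is closed under the identities of $M$. So its syntactic monoid $\Lambda$ lies in $\Var(M)$, a contradiction.

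Now take a finite-state algebra over a $\Var(M)$-model, and a graph $G$ with coloring $x\in X^n$. Let $\Sigma$ be the set of instances on $n$ vertices, and let
\[
L=\{w\in\Sigma^* : G\subseteq\pi(o_x\cdot w)\}.
\]
Then $G$ is valid if and only if $L$ is nonempty. The set $L$ is closed under appending letters, and under the identities of $M$. Membership in $L$ can be checked in polynomial time by applying the rules. So it suffices to show that if $L$ contains a word $w$, it contains one of length polynomial in $n$.

By Lemma \ref{lem:short} there is a word $w'$ of polynomial length that agrees with $w$ under all homomorphisms to $T$. Let $z$ be the concatenation of all words over $\Sigma$ of length at most $|M|$. This also has polynomial length.

Consider any $\phi\maps\Sigma^*\to M$, with image $N$. Every element of $N$ is the value of a factor of $z$, so $\phi(z)$ lies in $K(N)$, and hence in some minimal right ideal $I$. Since $w$ and $w'$ have the same image in $\overline N$, the elements $\phi(wz)$ and $\phi(w'z)$ lie in the same minimal right ideal $\phi(w)I=\phi(w')I$. By Eq.\ \eqref{eq:right},
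\[
\phi(wz\,w'z)=\phi(w'z).
\]
So $wzw'z=w'z$ is an identity of $M$. The left side lies in $L$, and therefore so does $w'z$.
\end{proof}

We can now put the pieces together.

\begin{thm}
\label{thm:main}
Let $\V$ be a variety of monoids that does not consist entirely of groups.
\begin{enumerate}
\item If $\Delta\notin\V$, then $\Enf(\V)$ consists of exactly the edge rules.
\item If $\Delta\in\V$, then $\Enf(\V)$ contains every constraint in $\NP$. If moreover $\Lambda\notin\V$ and $\V$ is generated by a finite aperiodic monoid, it contains no others.
\item If $\Lambda\in\V$, then $\Enf(\V)$ consists of exactly the constraints in $\PSPACE$.
\end{enumerate}
The algebras enforcing these three classes of constraints can be taken to be compositional.
\end{thm}

\begin{proof}
An identity that fails in the Boolean monoid has a letter on only one side, so it implies $g^k=1$ for some $k>0$. Hence $\V$ contains the Boolean monoid. The algebras of Ex.\ \ref{ex:edge} are finite-state and have no dead ends, so item 1 follows from Thm.\ \ref{thm:necessary}. Item 2 follows from Props.\ \ref{prop:NP} and \ref{prop:NPupper}, and item 3 from Props.\ \ref{prop:upper} and \ref{prop:PSPACE}.
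\end{proof}

Given a finite monoid $M$, we can decide whether $\Delta$ and $\Lambda$ lie in $\Var(M)$. Each has at most three generators, and the free monoid on three generators in $\Var(M)$ is a computable submonoid of $M^{M^3}$.

\begin{cor}
Finite-state algebras over graphic network models enforce exactly the constraints in $\NP$. They enforce every constraint that finite-state algebras over arbitrary network models do if and only if $\NP=\PSPACE$.
\end{cor}

\begin{proof}
The monoid $\Delta$ is aperiodic and $\Lambda$ is not graphic, which gives the first claim. For the second, it suffices to reduce any language $L\subseteq\{0,1\}^+$ in $\PSPACE$ to a constraint in $\PSPACE$. Use the colors $0,1,2,3$, and let $H_s$ be the cycle whose colors spell $23s$. Forbid $H_s$ for all $s\notin L$. This constraint is in $\PSPACE$, and $H_s$ is valid if and only if $s\in L$.
\end{proof}

\begin{ex}[\textbf{The Brandt monoid is not enough}]
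\label{ex:Brandt}
Membership in a submonoid of a power of $B_2^1$, given by generators, is $\PSPACE$-complete \cite{Steindl}. Nonetheless, finite-state algebras over $\Var(\Delta\times B_2^1)$-models enforce only the constraints in $\NP$. Indeed, both factors obey $xyx^2=x^2yx^2$, and this fails in $\Lambda$ for $x=\alpha$, $y=\beta\gamma$. The Brandt monoid can carry out a long computation, but we need $\gamma$ to turn its outcome into a permanent edge.
\end{ex}

Two questions remain open. First, we have not proved the upper bound in item 2 of Thm.\ \ref{thm:main} for finite monoids with nontrivial subgroups. Our proof uses aperiodicity through Eqs.\ \eqref{eq:band} and \eqref{eq:right}, and subgroups cause a similar gap in the classification of \cite{FK}.

Second, we do not know exactly which constraints are enforced by finite-state algebras over graphic models \emph{without} dead ends. All of them can be decided in polynomial time. To test a graph we add its edges one at a time, each time computing an exhaustive word and searching for the instance promised by Lemma \ref{lem:exhaust}. Thus the dead ends in Prop.\ \ref{prop:NP} cannot be removed in general unless $\mathsf{P}=\NP$.

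\end{document}
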